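\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\from}[1]{\xleftarrow{#1}}

\begin{document}
\title[Regular algebras of dimension five]
{Artin-Schelter regular algebras of dimension five: a short proof of the
Fl{\o}ystad-Vatne theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

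\begin{abstract}
Fl{\o}ystad and Vatne found the three possible Hilbert series of
five-dimensional Artin-Schelter regular domains with two generators and
Gelfand-Kirillov dimension at least four, and constructed a regular algebra
for the one series that enveloping algebras miss. We give short proofs of
both results, over any field. The classification follows from a rank argument
and one quadratic identity. Their algebra is obtained as a central quotient
of an iterated Ore extension, without Gr\"obner bases.
\end{abstract}

\maketitle

\section*{Introduction}

The regular algebras of Artin and Schelter \cite{AS} are graded algebras that
behave homologically like polynomial rings. A first step in classifying them
is to find the possible degrees of their relations, and with these their
Hilbert series. For algebras generated in degree one this was done in
dimension three in \cite{AS}, and for domains of dimension four by Lu,
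Palmieri, Wu, and Zhang \cite{LPWZ}.

Fl{\o}ystad and Vatne \cite{FV} treated algebras of dimension five with two
generators of degree one. Put
\[ H_e(t)=\frac{1}{(1-t)^2(1-t^2)(1-t^3)(1-t^e)}. \]
Their theorem has two halves.
\begin{itemize}
\item The series $H_3$, $H_4$, and $H_5$ all occur. The first two come from
enveloping algebras of graded Lie algebras generated in degree one. The third
does not, but it is the series of an explicit regular algebra $\gA$ with
relations of degrees $3,4,7$ \cite[Theorem 4.2]{FV}.
\item For a domain of Gelfand-Kirillov dimension at least four, the degrees of
the relations are $(3,5,5)$, $(3,4,7)$, $(4,4,4)$, $(4,4,4,5)$, or
$(4,4,4,5,5)$, so that no other series occurs \cite[Theorem 5.6]{FV}.
\end{itemize}
We reprove both halves in full, using no result from \cite{FV}.

\medskip
In \cite{FV} the algebra $\gA$ is handled by completing its relations to a
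Gr\"obner basis and then computing kernels on normal forms. Zhou and Lu
\cite{ZL} later classified the bigraded algebras by computer-assisted
Gr\"obner basis calculations. Closest to our construction is the work of Elle
\cite{El}, who studies Ore extensions through presentations satisfying the
diamond condition, and who showed that one of them has relations of degrees
$3,4,7$. We show that $\gA$ itself is a central quotient of an iterated Ore
extension in six variables. That extension comes from a down-up algebra by two
skew derivations, each checked in a few lines. There are no ambiguities to
resolve and no kernels to compute.

For the second half, \cite{FV} derives an inequality between the degrees from
estimates of Hilbert series. A cubic expression in the degrees is then
analysed separately for two relations, three relations, and larger odd and
even numbers of relations, the last two cases by integer minimizations with
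four subcases each. The later papers \cite{ZL}, \cite{El} and the survey
\cite{Rog} quote the resulting list, and we know of no other proof of it. We
obtain the same inequality by linear algebra over the division ring of
fractions. We then read it as saying that a certain polynomial has
non-negative middle coefficients. One weighted sum of the coefficients gives
the list, whatever the number of relations.

\medskip
Section 1 states the general facts that we use. Section 2 deals with
enveloping algebras, Section 3 with the algebra $\gA$, and Section 4 with the
classification. The last two proofs can be read independently.

\section{Preliminaries}

Let $k$ be any field. Our algebras are finitely generated and connected
graded, $A=k\oplus A_1\oplus A_2\oplus\cdots$, with Hilbert series $h_A(t)$.
We say that $A$ \emph{has two generators} if $A_1$ has dimension two and
generates $A$. Modules are right modules, and matrices act on column vectors.
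The global dimension of $A$ is the length of the minimal free resolution
of $k$.

\begin{defi}
We call $A$ \emph{(Artin-Schelter) regular of dimension $d$} if it has global
dimension $d<\infty$, its Gelfand-Kirillov dimension $\GK A$ is finite, and
$\Ext^i_A(k,A)$ is zero for $i\neq d$ and is a shifted copy $k(l)$ of $k$ for
$i=d$.
\end{defi}

\subsection{Minimal resolutions}
Over a regular algebra the minimal resolution of $k$ consists of free modules
of finite rank, and $\Hom_A(-,A)$ turns it into the minimal resolution of the
left module $k(l)$, see \cite[Proposition 3.1]{SZ}. The Betti numbers on both
sides are given by $\Tor^A(k,k)$. In dimension five, with two generators, the
resolution is therefore
\begin{multline}\label{res}
A\from{d_1}A(-1)^2\from{d_2}\bigoplus_{i=1}^nA(-a_i)\\
\from{d_3}\bigoplus_{i=1}^nA(a_i-l)\from{d_4}A(1-l)^2\from{d_5}A(-l),
\end{multline}
where $a_1\leq\cdots\leq a_n$ are the degrees of a minimal set of relations.
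Since this resolution and its dual are both minimal, \emph{no $d_j$ has a zero
column or a zero row}. We have $h_A=1/q$, where
\begin{equation}\label{q}
q(t)=1-2t+\sum_{i=1}^n\bigl(t^{a_i}-t^{l-a_i}\bigr)+2t^{l-1}-t^l .
\end{equation}

\subsection{Growth and Ore extensions}
We use three standard facts.
\begin{itemize}
\item[(F1)] If $A$ is regular, then $\GK A$ is the order of the pole of $h_A$
at $t=1$ \cite[Corollary 2.2]{SZ}.
\item[(F2)] A domain of finite Gelfand-Kirillov dimension is an Ore domain
\cite[Chapter 4]{KL}. It thus has a division ring of fractions, which is flat
over it.
\item[(F3)] Let $k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_d;\sigma_d,\delta_d]$
be a graded iterated Ore extension, where the $\sigma_i$ are automorphisms and
the $x_i$ have positive degrees. It is a domain with Hilbert series
$\prod_i(1-t^{\deg x_i})^{-1}$, and it is regular of dimension $d$
\cite[Proposition 2]{AST}.
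\end{itemize}
Our convention in $S[x;\sigma,\delta]$ is $xa=\sigma(a)x+\delta(a)$, with
$\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. On a free algebra a
$\sigma$-derivation may be prescribed arbitrarily on the generators. It passes
to the quotient by a $\sigma$-stable ideal if it sends generators of the ideal
into the ideal.

\subsection{Central quotients}
The next lemma is well known. Its proof is the classical splitting argument
for the Auslander-Buchsbaum-Serre theorem on regular local rings.

\begin{lemma}\label{quot}
Let $B$ be regular of dimension $d$ and $\fm=B_{>0}$. If
$c\in\fm\setminus\fm^2$ is a homogeneous central non-zero-divisor, then
$A=B/(c)$ is regular of dimension $d-1$.
\end{lemma}

\begin{proof}
As $c$ is a non-zero-divisor on $B$ and on $\fm$, a finite free resolution of
$\fm$ over $B$ reduces to one of $\fm/c\fm$ over $A$. The class of $c$ spans a
copy of $k$ in $\fm/c\fm$. This copy injects into the semisimple quotient
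$\fm/\fm^2$, so it is a direct summand. Hence $A$ has finite global dimension.
By minimality of the resolution, this dimension is the largest $i$ with
$\Ext^i_A(k,A)\neq0$. Rees' lemma for a central non-zero-divisor
\cite[Chapter 8]{Rot} gives $\Ext_A^i(k,A)\cong\Ext_B^{i+1}(k,B)$ up to a
shift. Finally $\GK A\leq\GK B$.
\end{proof}

\section{Hilbert series realized by enveloping algebras}

For later use we expand the three denominators:
\begin{equation}\label{three}
\begin{aligned}
1/H_3&=1-2t+3t^4-3t^6+2t^9-t^{10},\\
1/H_4&=1-2t+(t^3+2t^5)-(2t^6+t^8)+2t^{10}-t^{11},\\
1/H_5&=1-2t+(t^3+t^4+t^7)-(t^5+t^8+t^9)+2t^{11}-t^{12}.
\end{aligned}
\end{equation}
The two examples below are those of \cite[Section 3]{FV}.

\begin{proposition}\label{env}
The series $H_3$ and $H_4$ belong to enveloping algebras that are regular
domains of dimension five with two generators. No graded Lie algebra generated
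in degree one has an enveloping algebra with series $H_5$.
\end{proposition}

\begin{proof}
For $H_3$ take the free Lie algebra on two generators modulo its part of
degree at least four. It has a basis in degrees $1,1,2,3,3$. For $H_4$ take
the Lie algebra with basis $y,x_1,x_2,x_3,x_4$, of degrees $1,1,2,3,4$, where
$[x_i,y]=x_{i+1}$ for $i\leq3$ and $[x_4,y]=[x_i,x_j]=0$. Adjoining the basis
elements in order of decreasing degree makes each enveloping algebra an
iterated Ore extension, so (F3) applies.

By the Poincar\'e-Birkhoff-Witt theorem $U(\fg)$ has Hilbert series
$\prod_i(1-t^i)^{-\dim\fg_i}$. If this is $H_5$, then $\fg_4=0$ and
$\fg_5\neq0$. But $\fg_5=[\fg_1,\fg_4]$ when $\fg_1$ generates $\fg$.
\end{proof}

\section{The extremal algebra}

\begin{defi}
Let $R=yxyx+xy^2x+xyxy$. For $s\in k$ put
\[ \gA_s=k\langle x,y\rangle\big/
\bigl([x^2,y],\ [x,y^3],\ [x,yRy]+s\,x^2y^3[x,y]\bigr). \]
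\end{defi}

The algebra of Fl{\o}ystad and Vatne is $\gA=\gA_0$. The deformation $\gA_s$
appears in a remark of their paper, and the matrices below are also theirs.

\begin{theorem}\label{extremal}
Each $\gA_s$ is regular of dimension five with Hilbert series $H_5$. Its
minimal resolution is \eqref{res} with $n=3$, $(a_1,a_2,a_3)=(3,4,7)$, and
$l=12$. The algebra $\gA_{-7}$ is a domain. For $\gA_0$, with the generators of
each free module listed by increasing degree, the differentials may be taken
to be
\begin{gather*}
d_1=\begin{bmatrix}x&y\end{bmatrix},\qquad
d_2=\begin{bmatrix}xy&y^3&yRy\\-x^2&-y^2x&-Ryx\end{bmatrix},\\
d_3=\begin{bmatrix}y^2&Ry&0\\-x&0&-yR\\0&-x&y^2\end{bmatrix},\qquad
d_4=\begin{bmatrix}-yRy&xyR\\y^3&-xy^2\\yx&-x^2\end{bmatrix},\qquad
d_5=\begin{bmatrix}x\\y\end{bmatrix}.
\end{gather*}
\end{theorem}

The idea is to replace the central coefficient $s\,x^2y^3$ by a new central
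variable. The resulting algebra is an iterated Ore extension. As for quantum
groups, its variables are skew commutators of $x$ and $y$.

\begin{proposition}\label{ore}
Suppose $\omega\in k$ satisfies $1+\omega+\omega^2=0$, and let $z$ be a central
variable of degree five. Then
\[ B=k[z]\langle x,y\rangle\big/
\bigl([x^2,y],\ [x,y^3],\ [x,yRy]+(\omega^2z-7x^2y^3)[x,y]\bigr) \]
is a graded iterated Ore extension of $k[z]$, by $k[z]$-linear automorphisms
and skew derivations, in five variables of degrees $5,3,2,1,1$.
\end{proposition}

\begin{proof}
We build the extension in three steps and then identify it with $B$. All maps
are $k[z]$-linear.

\medskip
\noindent 1. Let $u,v$ be variables of degrees $2,3$, and put
\[ w=uv+vu,\qquad f=uw-\omega wu-zu,\qquad g=wv-\omega vw-zv. \]
Then $D=k[z]\langle u,v\rangle/(f,g)$ is a down-up algebra \cite{BR} over
$k[z]$. We recall its description as an Ore extension, cf.\ \cite{Jo}. Let
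$\theta$ be the automorphism of $k[z,w]$ with $\theta(w)=\omega w+z$. On the
generators $w,v,u$ the relations of $D$ are
\[ wv=v\theta(w),\qquad uw=\theta(w)u,\qquad uv=-vu+w. \]
Thus $D=k[z,w][v;\theta^{-1}][u;\theta,\epsilon]$, where $\theta(v)=-v$,
$\epsilon(w)=0$, and $\epsilon(v)=w$. The map $\epsilon$ is well defined since
it sends $wv-v\theta(w)$ to $\theta(w)w-w\theta(w)=0$.

\medskip
\noindent 2. Define an automorphism $\sigma$ and a $\sigma$-derivation
$\delta$ of $k[z]\langle u,v\rangle$ by
\[ \sigma:(u,v)\mapsto(\omega u,\omega^2v),\qquad\delta:(u,v)\mapsto(v,0). \]
Then $\sigma$ fixes $w$ and rescales $f$ and $g$, and $\delta(w)=-\omega v^2$.
Using $uv^2-v^2u=wv-vw$ we find
\begin{align*}
\delta(f)&=vw-\omega wv-\omega^2(uv^2-v^2u)-zv=g,\\
\delta(g)&=-\omega v^3+\omega v^3=0.
\end{align*}
So we may form $E=D[y;\sigma,\delta]$. Its relations are $f$, $g$, and
\[ r_1=yu-\omega uy-v,\qquad r_2=yv-\omega^2vy. \]

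\medskip
\noindent 3. Define an automorphism $\tau$ and a $\tau$-derivation $\partial$
of $k[z]\langle u,v,y\rangle$ by
\[ \tau:(u,v,y)\mapsto(-u,-v,y),\qquad
\partial:(u,v,y)\mapsto(0,-\omega^2u^2,u). \]
Then $\tau$ changes the sign of each of the four relations. We have
$\partial(w)=0$ and hence $\partial(f)=0$. In $E$ we have
\[ u^2w=\theta^2(w)u^2=\omega^2(w-z)u^2,\qquad
yu^2-\omega^2u^2y=\delta(u^2)=vu+\omega uv, \]
and therefore, again in $E$,
\begin{align*}
\partial(g)&=-\omega^2\bigl((w-z)u^2-\omega u^2w\bigr)=0,\\
\partial(r_1)&=(1+\omega+\omega^2)u^2=0,\\
\partial(r_2)&=uv+\omega^2vu-\omega^2(yu^2-\omega^2u^2y)=0.
\end{align*}
So we may form $E[x;\tau,\partial]$. The new relations are
\begin{equation}\label{xrel}
xy=yx+u,\qquad xu=-ux,\qquad xv=-vx-\omega^2u^2.
\end{equation}

\medskip
\noindent 4. We show that $E[x;\tau,\partial]=B$. The last relation in
\eqref{xrel} follows from the other two on substituting $v=yu-\omega uy$. The
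relation $g$ is also redundant, since $g=\delta(f)\equiv yf-\omega fy$ modulo
$r_1,r_2$. Now eliminate
\[ u=xy-yx,\qquad v=yu-\omega uy=-(y^2x+\omega^2yxy+\omega xy^2). \]
The relations left are $xu+ux=[x^2,y]$, $r_2=[x,y^3]$, and $f$.

It remains to rewrite $f$ modulo the first two. These make $x^2$, $y^3$, and
$N=x^2y^3$ central, so $x$ commutes with every element of the form $xP+Px$.
Multiplying out $uv+vu$ gives
\[ w=xP+Px-2(1-\omega)N,\qquad P=y^2xy-\omega yxy^2. \]
Thus $x$ commutes with $w$. The same formula, with $1+\omega^2=-\omega$ and
$(1-\omega)^2=-3\omega$, gives
\[ yw-\omega wy=-\omega\bigl(yRy+y^3xyx+xP'+P'x-6Ny\bigr),\qquad
P'=y^2xy^2. \]
Apply $[x,-]$ to both sides. Since $[x,y]=u$ and $[x,y^3xyx]=-Nu$, we get
$uw-\omega wu=-\omega([x,yRy]-7Nu)$. Hence
\[ f=-\omega\bigl([x,yRy]+(\omega^2z-7N)u\bigr), \]
which is a nonzero multiple of the third relation of $B$.
\end{proof}

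\begin{proof}[Proof of Theorem \ref{extremal}]
Minimal resolutions commute with field extension, so all the assertions
descend from a finite extension of $k$. We may thus assume that $\omega\in k$.
(In characteristic three $\omega=1$.)

By Proposition \ref{ore} and (F3), $B$ is a regular domain of dimension six
with Hilbert series $H_5/(1-t^5)$. The element $c=\omega^2z-(s+7)x^2y^3$ is
central of degree five, and its image in $B/(x,y)=k[z]$ shows that
$c\notin\fm^2$. By Lemma \ref{quot}, $\gA_s=B/(c)$ is regular of dimension
five, and its Hilbert series is $(1-t^5)h_B=H_5$. The algebra $\gA_{-7}=B/(z)$
is an iterated Ore extension of $k$, hence a domain.

A minimal set of relations can be chosen among the three given ones. Comparing
\eqref{q} with \eqref{three} shows that $l=12$ and that all three are needed.
This gives the shape of the resolution.

\medskip
It remains to recognize the differentials when $s=0$. The maps $d_1,d_2$ are
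the standard ones attached to a minimal presentation. Put $r=[x,yRy]$. Each
entry of $d_2d_3$, $d_3d_4$, and $d_4d_5$ either vanishes because $x^2$ and
$y^3$ are central, or is $r$, or is $y^2xyR-Ryxy^2$. The last vanishes by the
following identity in the free algebra, as observed in \cite{FV}:
\[ ry+yr=Ryxy^2-y^2xyR+[xyxyx,y^3]. \]
Let $j\geq3$, and suppose $d_1,\ldots,d_{j-1}$ begin a minimal resolution. The
columns of $d_j$ lie in $\ker d_{j-1}$ and have exactly the degrees of its
minimal generators. By induction on the degree they generate it, provided that
no column lies in the submodule generated by the earlier ones. The first
column is nonzero in each case. For the other columns this is seen from the
bottom rows $(0,-x,y^2)$ and $(yx,-x^2)$, since $\gA_0$ has no relations of
degree at most two.
\end{proof}

\section{Necessary conditions on the relations}

In this section $A$ is a regular domain of dimension five with two generators
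and resolution \eqref{res}. We begin with a new proof of the inequality in
\cite[Theorem 5.2]{FV}.

\begin{lemma}\label{ineq}
We have $n\geq2$, and $a_i+a_{n+2-i}<l$ for $2\leq i\leq n$.
\end{lemma}

\begin{proof}
Tensor \eqref{res} with the division ring of fractions $Q$ of $A$. By (F2) we
get an exact sequence of $Q$-vector spaces of dimensions $1,2,n,n,2,1$. So
$d_4$ has rank one and $d_3$ has rank $n-1$. As $d_3\neq0$, we have $n\geq2$.
Since $d_4$ has no zero row, the line $\ker d_3=\im d_4$ is spanned by a vector
with no zero coordinate. Hence any $n-1$ columns of $d_3$ are independent
over $Q$.

Suppose $a_i+a_{n+2-i}\geq l$. The $(\mu,\nu)$ entry of $d_3$ has degree
$l-a_\mu-a_\nu$, and by minimality it is zero unless this degree is positive.
So the last $i-1$ columns of $d_3$ vanish outside the first $i-1$ rows. Being
independent, they span the whole coordinate subspace $Q^{i-1}$. Now $d_2d_3=0$
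forces the first column of $d_2$ to be zero, a contradiction.
\end{proof}

\begin{remark}
The case $i=2$ only needs that each column of $d_3$ has two nonzero entries.
This observation is used by Zhou and Lu \cite[Section 2]{ZL}.
\end{remark}

As in \cite{LPWZ} and \cite{FV}, the other input is the vanishing of $q$ at
$t=1$.

\begin{theorem}\label{types}
Let $A$ be a regular domain of dimension five with two generators and
$\GK A\geq4$. Then one of the following holds.
\begin{itemize}
\item[1.] $l=10$ and $(a_1,\ldots,a_n)$ is $(4,4,4)$, $(4,4,4,5)$, or
$(4,4,4,5,5)$.
\item[2.] $l=11$ and $(a_1,\ldots,a_n)=(3,5,5)$.
\item[3.] $l=12$ and $(a_1,\ldots,a_n)=(3,4,7)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $a=a_1$, $b=l-1-a$, and $m=b-a$. By Lemma \ref{ineq} the intervals of
integers
\[ I_i=[\,a_i,\ l-1-a_{n+2-i}\,],\qquad 2\leq i\leq n, \]
are nonempty. Let $J$ be their union, counted with multiplicity. Then $J$ is
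nonempty and contained in $[a,b]$, so $m\geq0$. It is symmetric under
$j\mapsto a+b-j$, which exchanges $I_i$ and $I_{n+2-i}$. Pairing $t^{a_i}$ with
$t^{l-a_{n+2-i}}$ in \eqref{q} gives
\[ \frac{q(t)}{1-t}=1+t^{a+b}-\sum_{i=1}^{a-1}\bigl(t^{a-i}+t^{b+i}\bigr)
+\sum_{j\in J}t^j. \]
Write this polynomial as $\sum_jp_jt^j$. By (F1) it vanishes to order at least
three at $t=1$. Thus $\sum_jp_j\phi(j)=0$ for every polynomial $\phi$ of degree
at most two.

Taking $\phi=1$ gives $|J|=2(a-2)$, so $a\geq3$. Taking $\phi(j)=(j-a)(b-j)$
gives
\begin{equation}\label{key}
\frac12\sum_{j\in J}(j-a)(b-j)=a(a+m)-\sum_{i=1}^{a-1}i(i+m).
\end{equation}
The left side is non-negative. For $a\geq5$ the right side is negative, since
then $\sum_{i<a}i^2>a^2$ and $\sum_{i<a}i>a$. So $a$ is $3$ or $4$.

If $a=4$, the right side is $2-2m$, so $m\leq1$. Then each $j\in J$ is $a$ or
$b$, the left side is zero, and $m=1$. Hence $l=10$, and $J=\{4,4,5,5\}$ by
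symmetry.

If $a=3$, the right side is $4$. By symmetry $J=\{j,3+b-j\}$, and \eqref{key}
reads $(j-3)(b-j)=4$. The factorization $2\cdot2$ gives $l=11$ and
$J=\{5,5\}$. The factorization $1\cdot4$ gives $l=12$ and $J=\{4,7\}$.

Finally, $a_2,\ldots,a_n$ are the left endpoints of the intervals that make up
$J$. For $\{5,5\}$ and $\{4,7\}$ these intervals must be single points. For
$\{4,4,5,5\}$ the interval $[4,5]$ is used twice, once, or not at all, and the
other intervals are single points. This is the list in the statement.
\end{proof}

\begin{corollary}
The Hilbert series of the regular domains of dimension five with two
generators and Gelfand-Kirillov dimension at least four are exactly $H_3$,
$H_4$, and $H_5$. Of these, precisely $H_3$ and $H_4$ are realized by
enveloping algebras of graded Lie algebras generated in degree one.
\end{corollary}

\begin{proof}
Inserting the three cases of Theorem \ref{types} in \eqref{q} gives the three
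polynomials \eqref{three}. Proposition \ref{env} and the algebra $\gA_{-7}$
provide domains with these series, and by (F1) they have Gelfand-Kirillov
dimension five. The last assertion is Proposition \ref{env}.
\end{proof}

Fl{\o}ystad and Vatne asked whether the types with four and five relations
exist. Over an algebraically closed field of characteristic zero, the type
$(4,4,4,5,5)$ does occur, while $(4,4,4,5)$ does not occur for a bigraded
domain with generators of bidegrees $(1,0)$ and $(0,1)$, see \cite{ZL}. Our
argument does not decide the remaining part of their question.

\medskip
\noindent\textbf{Question.} Can a regular algebra of dimension five with two
generators have minimal relations of degrees $4,4,4,5$?

\end{document}
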